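\documentclass[reprint,amsmath,amssymb,prb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bn}{\bm{n}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bq}{\bm{q}}
\newcommand{\be}{\bm{e}}
\newcommand{\ha}{\hat{a}}
\newcommand{\had}{\hat{a}^\dagger}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Restricted Boltzmann Machines Represent the Bose-Hubbard Ground State throughout the Mott Lobes and at Their Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restricted Boltzmann machine (RBM) wavefunctions reproduce much of the Bose-Hubbard phase diagram on small lattices. However, they have been found to lose accuracy where the ground state changes its particle number, and benchmarks cannot tell how the network must grow with the lattice. In this work, we prove an overlap guarantee for every dimension $d$ and every number of sites $N$. The only assumption is a charge gap at integer filling, so the guarantee covers entire Mott lobes. An RBM with real parameters and $\exp[O(\ln^d(N/\epsilon))]$ hidden neurons reaches overlap $1-\epsilon$ with the Mott ground state of the untruncated model. The same holds for the ground state with any fixed number of added particles or holes, which takes over at the boundary with the superfluid. On a chain these doped states are gapless, yet the network size is polynomial. RBMs of this size also locate both edges of a lobe to any inverse-polynomial precision. The proof expands the product of two ground states in matchings with nonnegative weights. It concerns representation rather than training, and it does not cover the superfluid at a finite density of added particles.
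\end{abstract}

\maketitle

\section{Introduction}

A quantum state of $N$ lattice sites has exponentially many amplitudes, so a variational method can only succeed if the state of interest has a much shorter description. Carleo and Troyer proposed to use a restricted Boltzmann machine (RBM) as that description, and to optimize it by variational Monte Carlo (VMC)~\cite{carleo}. With exponentially many hidden neurons, an RBM approximates any state~\cite{leroux,huang}. Whether far fewer suffice for a given Hamiltonian is a separate question, since an RBM has a single hidden layer and is known to have limitations that deep networks do not share~\cite{gao}.

The Bose-Hubbard (BH) model~\cite{fisher} is a natural test. Vargas-Calder\'on, Vinck-Posada and Gonz\'alez~\cite{vargas} compared optimized RBMs with exact diagonalization on chains of 5 and 8 sites, across the Mott insulator (MI) and superfluid (SF) regions. They found high overlap in most of the diagram, and improved it by cleaning away poorly learned Fock states. The overlap remained low at the MI-SF boundary and at the other transitions between excitation manifolds, that is, sectors of fixed particle number. This leaves two questions. Does the accuracy survive on large lattices with a network of moderate size? And are the states at the boundary beyond the reach of such a network?

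Other studies of the BH model have used feedforward networks~\cite{saito}, symmetric RBMs~\cite{mcbrian}, specialized RBMs on a $10\times10$ lattice~\cite{pei} and neural backflow~\cite{denis}. Their evidence on ground-state accuracy is numerical. On the rigorous side, tensor networks can be converted into Boltzmann machines, but generally not into restricted ones~\cite{huang}, and RBM size can be related to the Walsh expansion of the log-amplitude~\cite{paul}. The closest result is due to Yang \emph{et al.}~\cite{yang}. They \emph{assume} that the conditional mutual information of the measurement distribution of $N$ qubits decays exponentially. They then approximate that distribution by a feedforward network of depth $O(\ln\ln N)$ and width $\exp[O(\ln^dN)]$. For prototypical gapped spin models they support the assumption numerically. Related bounds for nonnegative wavefunctions concern one-dimensional states of zero correlation length~\cite{hastings} or pairs of qubits~\cite{lin}.

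Here we answer both questions, as far as representation is concerned. We first derive approximate conditional independence from the Mott gap, in every dimension and without perturbation theory. We then go beyond the conditional independence criterion and treat the doped manifolds. There we show that each added particle or hole leaves a locally recognizable mark in a typical Fock configuration, and that the amplitude away from the marks is that of the Mott state. Both parts are carried out by the one-hot RBM of Ref.~\onlinecite{vargas}. To our knowledge, no subexponential bound on the RBM size was known for entire Mott lobes with $d\ge2$, or for the doped states at finite repulsion in any dimension.

Section~\ref{sec:model} defines the model and the network. Section~\ref{sec:results} states the overlap guarantee, proves it, and applies it to the phase boundaries and order parameters. Section~\ref{sec:conclusions} discusses its scope.

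\section{Model and Variational Wavefunction}\label{sec:model}

\subsection{Bose-Hubbard Hamiltonian}

We work on the periodic cubic lattice of side $L\ge3$, with $N=L^d$ sites and maximum-norm distance $|x-y|$. The Hamiltonian is
\begin{align}
\hat H={}&-t\sum_{\langle xy\rangle}(\had_x\ha_y+\text{H.c.})\nonumber\\
&+\frac U2\sum_x\hat n_x(\hat n_x-1)-\mu\sum_x\hat n_x ,
\end{align}
with $t,U>0$ and no occupation cutoff. By the Perron-Frobenius theorem, the manifold with $Q$ particles has a unique normalized ground state $\Psi_Q$, whose Fock amplitudes are positive. It is translation invariant and independent of $\mu$. We call its energy at $\mu=0$ $E(Q)$. At any $\mu$, the ground space of $\hat H$ is spanned by some of the $\Psi_Q$.

Fix an integer filling $m\ge1$, and let $Q_0=mN$ and $\Phi=\Psi_{Q_0}$. The edges and the width of the $m$-th lobe are defined as usual by
\begin{equation}
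\mu_\pm=\pm[E(Q_0\pm1)-E(Q_0)],\qquad \Delta=\mu_+-\mu_- .
\end{equation}
The lobe extends over those $t/U$ for which the charge gap $\Delta$ stays bounded away from zero as $N$ grows. At $\mu=\mu_\pm$, the level $\Phi$ crosses $\Psi_{Q_0\pm1}$.

For a configuration $\bn$ of occupations, let $|\bn|=\sum_xn_x$ and $\bn!=\prod_xn_x!$. We write $\Psi(\bn)$ for $\Psi_{|\bn|}(\bn)$ and put $f(\bn)=\sqrt{\bn!}\,\Psi(\bn)$. With $\be_x$ denoting one particle at $x$, define for $x\ne y$
\begin{equation}
g_{xy}(\bn)=\frac{(\had_x\ha_y\Psi)(\bn)}{\Psi(\bn)}=n_x\frac{f(\bn-\be_x+\be_y)}{f(\bn)}\ge0 ,
\end{equation}
which vanishes if $n_x=0$. This is the VMC estimator of the one-body density matrix. In particular, its mean under $P(\bu)=\Phi(\bu)^2$ is $G_{xy}=\langle\Phi|\had_x\ha_y|\Phi\rangle$.

\subsection{Restricted Boltzmann machine}

Each occupation $n_x\in\{0,\dots,M-1\}$ is one-hot encoded in $M$ visible neurons $v_j(\bn)$. With $N_H$ hidden neurons, the wavefunction is~\cite{carleo,vargas}
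\begin{equation}
\psi_{\bm\theta}(\bn)=e^{\sum_ja_jv_j}\prod_{h=1}^{N_H}2\cosh\Big(b_h+\sum_jW_{hj}v_j\Big),\label{eq:rbm}
\end{equation}
and it is zero if some occupation exceeds $M-1$. We only use real parameters.

A \emph{cylinder} is the set of configurations with prescribed occupations on some set of sites. The following construction is standard~\cite{leroux,montufar,pei}.

\begin{lemma}\label{lem:rbm}
If $\varphi$ is a real linear combination of $S$ cylinder indicators, then $e^\varphi$ is a limit of scalar multiples of RBMs with $N_H\le NS$.
\end{lemma}

\begin{proof}
For a product set $D=\prod_xD_x$, the number $r(\bn)$ of sites with $n_x\notin D_x$ is linear in the $v_j$. Up to a constant, the factor
\[
1+e^{b-wr}=e^{(b-wr)/2}\,2\cosh[(b-wr)/2]
\]
therefore costs one hidden neuron and a shift of the visible biases. As $w\to\infty$ it tends to $e^{c1_D}$, where $c=\ln(1+e^b)$ is any positive number. A negative coefficient on a cylinder equals, up to a constant, a positive one on its complement. The complement is a disjoint union of at most $N$ product sets, indexed by the first site of disagreement.
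\end{proof}

\section{Results}\label{sec:results}

Our main result covers the Mott manifold, $k=0$, and the manifolds on both sides of it.

\begin{theorem}\label{thm:main}
Suppose that $\Delta>0$. Let $Q=mN\pm k$ with $0\le k\le N$, let $0<\epsilon<1$, and put
\begin{equation}
\xi=\Big\lceil\frac{44\,dm\,tU}{\Delta^2}\Big\rceil,\qquad \ell=\xi\ln\frac{N^{k+1}}{\epsilon}.
\end{equation}
There is an RBM \eqref{eq:rbm} with real parameters such that
\begin{equation}
\frac{|\langle\Psi_Q|\psi_{\bm\theta}\rangle|^2}{\langle\psi_{\bm\theta}|\psi_{\bm\theta}\rangle}\ge1-\epsilon,\qquad
\ln N_H\le C(k+1)\ell^d ,
\end{equation}
and $M\le C\ell^d$. The constant $C$ depends only on $d$, $m$ and an upper bound on $t/U$.
\end{theorem}

On a chain, the bound reads $N_H\le(N^{k+1}/\epsilon)^{C\xi(k+1)}$. It does not involve $\mu$, so it does not deteriorate at a level crossing. No gap is assumed in the target manifold, and for $0<k<N$ the chain has none. Indeed, the twisted state $e^{2\pi i\sum_xx\hat n_x/N}\Psi_Q$ has nonzero momentum and excess energy at most $4\pi^2tQ/N^2$~\cite{lsm}.

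The proof occupies the next six subsections. All constants, including those in $O(\cdot)$, have the same dependence as $C$.

\subsection{Two replicas}

Represent $\had_x$ by a variable $z_x$ and $\ha_x$ by $\partial_{z_x}$. Then $\Psi_Q$ becomes the polynomial $p_Q(z)=\sum_{|\bn|=Q}f(\bn)z^{\bn}/\bn!$. A second replica uses variables $\zeta_x$. We call $[xy]=z_x\zeta_y+z_y\zeta_x$ a \emph{bond}, allowing $x=y$. A \emph{diagram} is a product of bonds and single variables $z_x$.

The next lemma is a bosonic analogue of the valence bond expansion of antiferromagnets~\cite{liang,sandvik}. Its second part resembles the matching expansion of products of minors~\cite{rhoades}. We identify a set of labeled particles, each sitting at a site, with its occupation vector. A set $J$ \emph{splits} a matching if it contains exactly one member of every pair.

\begin{lemma}\label{lem:match}
(a) For $Q\ge Q'$, the product $p_Q(z)p_{Q'}(\zeta)$ is a nonnegative combination of diagrams.

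(b) For any $Q,Q'$, let $\bq$ be a configuration with $|\bq|\le\min(Q,Q')$, and let $I$ be a set of $Q+Q'-2|\bq|$ labeled particles. There are weights $c_\pi\ge0$ such that, for every $J\subseteq I$ of size $Q-|\bq|$,
\begin{equation}
\omega(J):=f(\bq+J)\,f(\bq+(I\setminus J))=\sum_{\pi\text{ split by }J}c_\pi .\label{eq:match}
\end{equation}
Here $\pi$ runs over the matchings of $I$ with exactly $|Q-Q'|$ unmatched labels.
\end{lemma}

\begin{proof}
(a) Let $s_x=z_x\partial_{z_x}+\zeta_x\partial_{\zeta_x}$. At $\mu=0$, the sum $\mathcal H$ of the two replica Hamiltonians obeys
\begin{align}
-\mathcal H={}&t\sum_x\sum_{y\sim x}(z_x\partial_{z_y}+\zeta_x\partial_{\zeta_y})\nonumber\\
&+\frac U2\sum_x[xx]\,\partial_{z_x}\partial_{\zeta_x}-\frac U2\sum_xs_x(s_x-1).\label{eq:two}
\end{align}
Every diagram is an eigenvector of the last sum. The first sum moves one endpoint of a diagram to a neighboring site. By the product rule, $\partial_{z_x}\partial_{\zeta_x}$ acts on a diagram through the replacements
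\[
[xx]\to1,\qquad [xy][xy']\to[yy'],\qquad [xy]z_x\to z_y,
\]
each with a positive coefficient.

Consider the cone generated by the finitely many diagrams of degree $Q$ in $z$ and $Q'$ in $\zeta$. It is closed. It is preserved by $\lambda-\mathcal H$ for large $\lambda$, and hence by $e^{-\tau\mathcal H}$. Each of these diagrams has positive overlap with the unique ground state $\Psi_Q\otimes\Psi_{Q'}$. Normalizing and letting $\tau\to\infty$ proves (a).

(b) By symmetry, assume $Q\ge Q'$. We have
\[
\omega(J)=\partial_z^{J}\partial_\zeta^{I\setminus J}(\partial_z\partial_\zeta)^{\bq}\,p_Q(z)p_{Q'}(\zeta).
\]
By the replacements above, $(\partial_z\partial_\zeta)^{\bq}p_Qp_{Q'}$ is a nonnegative combination of diagrams with $|I|$ endpoints. Applying the remaining derivatives to one diagram gives a sum over the site-preserving bijections from $I$ to its endpoints. Each bijection defines a matching $\pi$ through the bonds. It contributes $0$ unless $J$ splits $\pi$. If $J$ splits $\pi$, the unmatched labels lie in $J$ by counting, and it contributes $1$.
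\end{proof}

This gives three inequalities between individual amplitudes. From now on we write $Q=Q_0+\sigma k$ with $\sigma=\pm1$, and $X$ denotes a configuration of $k$ particles. There are at most $N^k$ such $X$.

\begin{lemma}\label{lem:point}
(a) If $|\bn|=|\bu|$ and $n_x>u_x$, then
\begin{equation}
\sum_{y:\,u_y>n_y}g_{xy}(\bn)g_{yx}(\bu)\ge1.\label{eq:exchange}
\end{equation}
(b) Partition the lattice into $\sA,\sB,\sC$. Let $\bn$ and $\bu$ agree on $\sB$ and have equally many particles in $\sC$, and let $\bn^*,\bu^*$ result from exchanging their parts in $\sC$. Then
\begin{equation}
\frac{\Psi(\bn^*)\Psi(\bu^*)}{\Psi(\bn)\Psi(\bu)}\ge1-\sum_{(x,y)}g_{xy}(\bn)g_{yx}(\bu),\label{eq:swap}
\end{equation}
where $(x,y)$ runs over $(\sA\times\sC)\cup(\sC\times\sA)$.

(c) Let $K=(2Q_0)^{2k}$. For every $\bn$ with $|\bn|=Q$, there is an $X$ with $\bn-\sigma X\ge0$ and
\begin{equation}
\Psi(\bn)\le K\,\Phi(\bn-\sigma X).\label{eq:dom}
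\end{equation}
\end{lemma}

\begin{proof}
For (a) and (b), take $\bq=\min(\bn,\bu)$ site by site. Let $J$ label the particles of $\bn-\bq$, and let $I\setminus J$ label those of $\bu-\bq$. Give each matching split by $J$ the probability $c_\pi/\omega(J)$.

A matching that pairs $i\in J$ with $j\notin J$ is also split by $J-i+j$. The probability of this pair is thus at most $\omega(J-i+j)/\omega(J)$. Summing over labels, the probability that a label of $J$ at $x$ is paired with a label at $y$ is at most $g_{xy}(\bn)g_{yx}(\bu)$. In (a) every label is matched, which proves \eqref{eq:exchange}.

In (b), consider a matching with no pair between $\sA$ and $\sC$. Exactly half of the labels in $\sC$ belong to $J$, and all unmatched labels belong to the same replica. Hence every label in $\sC$ is matched within $\sC$. The matching is then still split after $J$ is complemented on $\sC$. Since $\bn^*!\,\bu^*!=\bn!\,\bu!$, this proves \eqref{eq:swap}.

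For (c), take $\bq=0$ and $|\bu|=Q_0$. A matching remains split when the two members of every pair change replicas. For $\sigma=1$, grouping the matchings by their unmatched set $Y$ gives
\[
f(\bn)f(\bu)\le\sum_Yf(\bn-Y)f(\bu+Y),
\]
with at most $Q^k$ terms. Multiply by $f(\bu)/\bu!$ and sum over $\bu$. Writing $\ha_Y$ for the product of the corresponding annihilation operators,
\[
\sum_{\bu}\frac{f(\bu)f(\bu+Y)}{\bu!}=\langle\Phi|\ha_Y|\Psi_Q\rangle\le Q^{k/2}.
\]
As $(\bn-Y)!\le\bn!$, we get \eqref{eq:dom} with the constant $Q^{3k/2}\le K$.

For $\sigma=-1$ the unmatched labels belong to $\bu$, so
\[
f(\bn)f(\bu)\le\sum_{X\le\bu}\frac{\bu!}{(\bu-X)!}f(\bn+X)f(\bu-X).
\]
The same summation gives $f(\bn)\le Q_0^{k/2}\sum_Xf(\bn+X)$. As $(\bn+X)!\le Q_0^k\,\bn!$, we get \eqref{eq:dom} with the constant $(NQ_0)^k\le K$.
\end{proof}

\subsection{Correlation length}

The gap is used only in the next lemma. The argument adapts the duplicate-variable method~\cite{ginibre,lebowitz} and the Ward identity approach to Simon's inequality~\cite{simon,aizenman}. Griffiths inequalities for the BH model appear in Ref.~\onlinecite{miyao}.

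\begin{lemma}\label{lem:decay}
$G_{xy}\le(m+1)e^{1-|x-y|/\xi}$.
\end{lemma}

\begin{proof}
Set $\mu=(\mu_++\mu_-)/2$ and shift the energy so that $\hat H\Phi=0$. Then $\hat H\ge\Delta/2$ on the manifolds $Q_0\pm1$. Expectations below are taken in $\Phi$. Let $\hat O(\tau)=e^{\tau\hat H}\hat Oe^{-\tau\hat H}$, and let $\mathcal T$ order in $\tau$. For space-time points $1,\dots,4$, put
\begin{align*}
G(1,3)&=\langle\mathcal T\had(1)\ha(3)\rangle\in[0,m+1],\\
G_4&=\langle\mathcal T\had(1)\had(2)\ha(3)\ha(4)\rangle .
\end{align*}

\emph{A four-point inequality.} Let $\hat b$ belong to a second replica, and define the modes $\hat c=(\ha+\hat b)/\sqrt2$ and $\hat e=(\ha-\hat b)/(i\sqrt2)$. A bond becomes $\hat c_x^\dagger\hat c_y^\dagger+\hat e_x^\dagger\hat e_y^\dagger$. By Lemma~\ref{lem:match}(a), $\Phi\otimes\Phi$ is therefore nonnegative in the Fock basis of the new modes. In \eqref{eq:two}, the hopping keeps its form, $s_x$ is diagonal, and $\ha\hat b=(\hat c^2+\hat e^2)/2$. Thus $e^{-\tau\mathcal H}$ has nonnegative entries in this basis, for any $\mu$.

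It follows that the time-ordered expectations of $\hat c^\dagger(1)\hat c^\dagger(2)\hat e(3)\hat e(4)$ and $\hat c^\dagger(1)\hat e^\dagger(2)\hat e(3)\hat c(4)$ are nonnegative. Let $D=G(1,3)G(2,4)$ and $D'=G(1,4)G(2,3)$. Expanding in $\ha$ and $\hat b$, the two expectations equal $(D+D'-G_4)/2$ and $(G_4-D+D')/2$. Hence
\begin{equation}
|G_4-G(1,3)G(2,4)|\le G(1,4)G(2,3).\label{eq:four}
\end{equation}

\emph{The susceptibility.} Let $\chi_{xz}=\int G(x,\tau;z,0)\,d\tau$ and $\tilde a=N^{-1/2}\sum_x\ha_x$. We use translation invariance, and $\hat H^{-1}\le4\hat H/\Delta^2$ on the manifolds $Q_0\pm1$, to get
\begin{align*}
\chi:=\sum_z\chi_{xz}&=\langle\tilde a^\dagger\hat H^{-1}\tilde a\rangle+\langle\tilde a\hat H^{-1}\tilde a^\dagger\rangle\\
&\le\frac4{\Delta^2}\langle[\tilde a,[\hat H,\tilde a^\dagger]]\rangle\\
&=\frac4{\Delta^2}(2Um-2dt-\mu).
\end{align*}
Moreover,
\[
0\le\langle\tilde a^\dagger[\hat H,\tilde a]\rangle=(2dt+\mu)\langle\tilde a^\dagger\tilde a\rangle-\frac U{\sqrt N}\sum_x\langle\tilde a^\dagger\hat n_x\ha_x\rangle .
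\]
The last sum is nonnegative, so $2dt+\mu\ge0$ and $\chi\le8Um/\Delta^2$.

\emph{Number conservation.} Let $S$ be a set of sites with $x\in S$ and $y\notin S$, and let $\hat n_S$ count its particles. Put $p=(x,\tau_0)$ and $p'=(y,0)$. The function $\langle\mathcal T\hat n_S(\tau)\had(p)\ha(p')\rangle$ has equal limits at $\tau\to\pm\infty$, because $\Phi$ is the unique ground state of its manifold. Its only jump is by $G(p,p')$, at $\tau=\tau_0$. Elsewhere its derivative is obtained by inserting
\[
[\hat H,\hat n_S]=t\sum_{\partial S}(\had_z\ha_{z'}-\had_{z'}\ha_z),
\]
where $\partial S$ consists of the neighboring pairs $z\in S$, $z'\notin S$.

Integrate over $\tau$ and apply \eqref{eq:four} to both terms, with $1=p$ and $3=p'$. The products containing $G(p,p')$ cancel, since $G_{zz'}=G_{z'z}$. With $\Gamma(z)=\sup_\tau G(z,\tau;y,0)$, we obtain
\[
\Gamma(x)\le t\sum_{\partial S}[\chi_{xz}\Gamma(z')+\chi_{xz'}\Gamma(z)].
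\]
For $|x-y|\ge\xi$, average this over the balls $S$ of radii $0,\dots,\xi-1$ around $x$. Their edge boundaries are disjoint, so
\[
\Gamma(x)\le\frac{2dt\chi}{\xi}\max_{|z-x|\le\xi}\Gamma(z).
\]
The prefactor is at most $16/44<1/e$. Iterating $\lfloor|x-y|/\xi\rfloor$ times proves the lemma.
\end{proof}

\subsection{Local occupation}

Fix an integer $R\ge1$, to be chosen later. The \emph{window} $B_x$ is the ball of radius $R$ around $x$. It has at most $\nu=(2R+1)^d$ sites. The next bound limits the number of window patterns that the network has to store.

\begin{lemma}\label{lem:tail}
There is a constant $C_1$ such that, under $P$, a given window holds more than $C_1\nu$ particles with probability at most $e^{-\nu}$.
\end{lemma}

\begin{proof}
Set $\mu=0$. The ground state of distinguishable particles is unique and positive, hence symmetric. We may therefore add a distinguishable particle in the uniform orbital as a trial state, which gives $E(Q'+1)\le E(Q')-2dt+UQ'/N$. Thus $\hat H-E(Q_0)\ge-j(Um-2dt)$ on the manifold $Q_0-j$.

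For a list $Y=(y_1,\dots,y_j)$ of sites, commuting $\hat H$ through $\ha_Y$ gives
\[
[\hat H-E(Q_0)]\ha_Y\Phi=t\sum_{Y'}\ha_{Y'}\Phi-\ha_YV_Y\Phi .
\]
Here $Y'$ runs over the $2dj$ lists obtained by moving one entry to a neighboring site. The diagonal operator $V_Y$ is the interaction energy lost on removing $Y$. For $\bu\ge Y$ it obeys $V_Y(\bu)\ge\frac U2\sum_i(u_{y_i}-1)$.

Let $w_y=e^{-\mathrm{dist}(y,B_x)}$ and $w_Y=\prod_iw_{y_i}$, so that $w_Y\le2\sqrt{w_Yw_{Y'}}$. Take the inner product with $w_Y\ha_Y\Phi$, sum over $Y$, and apply the Cauchy-Schwarz inequality to the hopping term. The result is
\begin{equation}
\sum_Yw_Y\langle\had_Y\ha_YV_Y\rangle\le j(Um+2dt)\sum_Yw_Y\langle\had_Y\ha_Y\rangle .\label{eq:removal}
\end{equation}

Now consider triples $(\bu,J,i)$, where $J$ is a set of $j$ labeled particles of $\bu$ and $i\in J$. Give each the weight $P(\bu)w_J$. The total weight is $jZ_j$, where $Z_j=\EE\sum_{|J|=j}w_J$. By \eqref{eq:removal}, the weighted mean occupation of the site of $i$ is at most $n_*=1+2m+4dt/U$. So at least half of the weight comes from triples in which that occupation is at most $2n_*$. Summing over such particles $i$ first gives
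\[
jZ_j\le4n_*\Big(\sum_yw_y\Big)Z_{j-1}.
\]
The number $u_{B_x}$ of particles in the window therefore obeys
\[
\EE\,2^{u_{B_x}}\le\sum_jZ_j\le\exp\Big(4n_*\sum_yw_y\Big)=e^{O(\nu)} .
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Cleaned Mott state}

In a general state, measuring some sites can correlate distant ones. In the BH model, the one-body density matrix controls this effect. We write $\mathrm{TV}$ for the total variation distance.

\begin{lemma}\label{lem:ci}
For any disjoint sets of sites $\sA,\sB,\sC$,
\begin{multline}
\EE\,\mathrm{TV}\big[P(\bu_\sA,\bu_\sC|\bu_\sB),\,P(\bu_\sA|\bu_\sB)P(\bu_\sC|\bu_\sB)\big]\\
\le\sqrt2\sum_{x\in\sA,\,y\in\sC}G_{xy}.
\end{multline}
\end{lemma}

\begin{proof}
Fix an outcome $\bq$ on $\sB$, and draw $\bn$ and $\bu$ independently from $P(\cdot|\bq)$. Let $\bm r$ be their sum outside $\sB$, and let $I$ be a fixed labeled set with occupations $\bm r$. Choose $J\subseteq I$ uniformly among the subsets with occupations $\bn-\bq$. The factorials in $f$ cancel against the number of such subsets, so $(\bm r,J)$ has probability $\kappa_{\bm r}\omega(J)^2$, with $\kappa_{\bm r}$ independent of $J$.

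By \eqref{eq:match}, we may extend this to a law on $(\bm r,J,\pi,\pi')$ with weights $\kappa_{\bm r}c_\pi c_{\pi'}$, where $J$ splits both perfect matchings. Their union is a collection of cycles. Complementing $J$ on every cycle that meets $\sA$ preserves the law. Unless a cycle meets both $\sA$ and $\sC$, it turns $(\bn_\sA,\bn_\sC)$ into $(\bu_\sA,\bn_\sC)$. The distance to be estimated is thus at most the probability of such a cycle.

Suppose that the labels $i$ and $j$ lie on one cycle, and fix a path between them along it. Complement $J$ on the $\pi$-pairs of the path to get $J_1$, and on its $\pi'$-pairs to get $J_2$. Then $J_1$ splits $\pi$, $J_2$ splits $\pi'$, and the two sets differ by exchanging $i$ and $j$. The map $J\mapsto J_1$ is injective. Hence the probability of this event, jointly with $\bm r$, is at most $\kappa_{\bm r}\sum\omega(J_1)\omega(J_2)$, summed over all pairs of sets that differ by this exchange.

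Now sum over $\bm r$ and over the labels at $x$ and $y$. The probability that a cycle visits both sites is at most
\[
\EE[g_{xy}(\bn)g_{yx}(\bu)+g_{yx}(\bn)g_{xy}(\bu)]=2(G^{\bq}_{xy})^2 .
\]
Here $G^{\bq}_{xy}=\EE[g_{xy}|\bq]\ge0$ is the one-body density matrix after the measurement, which is real and symmetric. The distance is therefore at most
\[
\min\Big\{1,\,2\sum(G^{\bq}_{xy})^2\Big\}\le\sqrt2\sum G^{\bq}_{xy},
\]
with sums over $x\in\sA$, $y\in\sC$. The mean of $G^{\bq}_{xy}$ over $\bq$ is $G_{xy}$.
\end{proof}

Put $\eta=3(m+1)N^2e^{-R/\xi}$. Our choice of $R$ will make $\eta<1$. By Lemma~\ref{lem:decay}, $\sum_{|x-y|>R}G_{xy}\le\eta$. Also $Ne^{-\nu}\le\eta$.

We next truncate the chain rule, as in Ref.~\onlinecite{yang}. Order the sites, and let $P_x(\bu)$ be the conditional probability of $u_x$ given the occupations of the earlier sites in $B_x$. If the conditioning event has probability zero, use any distribution. The product $\widetilde P=\prod_xP_x$ is a probability distribution. Couple it to $P$ one site at a time. At site $x$, apply Lemma~\ref{lem:ci} with $\sA=\{x\}$, taking for $\sB$ and $\sC$ the earlier sites inside and outside $B_x$. This gives
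\begin{equation}
\big\|\sqrt{\widetilde P}-\Phi\big\|^2\le2\,\mathrm{TV}(P,\widetilde P)\le2\sqrt2\,\eta .\label{eq:chain}
\end{equation}

Reference~\onlinecite{vargas} cleans a state by discarding whole configurations. We discard window patterns instead. Let $T$ be the set of configurations $\bu$ of $Q_0$ particles that have at most $C_1\nu$ particles in each window and satisfy
\begin{equation}
\sum_{|x-y|>R}g_{xy}(\bu)\le\sqrt\eta .\label{eq:typical}
\end{equation}
Markov's inequality and Lemma~\ref{lem:tail} give $P(T^c)\le2\sqrt\eta$. Call a pattern on $B_x$ \emph{good} if it is the restriction of a member of $T$. Define $\phi_x=\sqrt{P_x}$ on good patterns, where it is positive, and $\phi_x=0$ on all others. The cleaned state is $\widetilde\Phi=\prod_x\phi_x$.

Let $\Phi_T$ be $\Phi$ restricted to $T$. The support of $\widetilde\Phi$ contains $T$, so \eqref{eq:chain} gives
\begin{equation}
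\|\widetilde\Phi-\Phi_T\|\le(2\sqrt2\,\eta)^{1/2}+P(T^c)^{1/2}\le4\eta^{1/4}.\label{eq:clean}
\end{equation}

Cleaning also makes added particles visible:
\begin{quote}
($*$) No two good patterns on $B_x$ satisfy $\bu\ge\bu'$ throughout $B_x$ with $u_x>u'_x$.
\end{quote}
To see this, extend both patterns to members of $T$. Every $y$ with $u'_y>u_y$ would lie outside $B_x$. By \eqref{eq:typical}, the sum in \eqref{eq:exchange} would then be at most $\eta<1$, a contradiction.

\subsection{Overlap in the doped manifolds}

For a set of sites $S$, let $S^R$ be the set of sites within distance $R$ of it. For a configuration $X$, the notation $X^R$ refers to its support. For $\bu$ with $\bu+\sigma X\ge0$, define
\begin{equation}
\rho_X(\bu)=\min\Big\{K,\ \min_{\bu'}\frac{\Psi(\bu'+\sigma X)}{\Phi(\bu')}\Big\}.\label{eq:rho}
\end{equation}
The inner minimum runs over the $\bu'\in T$ that agree with $\bu$ on $X^R$, and is infinite if there are none. Thus $\rho_X$ depends only on the occupations in $X^R$. Our approximation to $\Psi_Q$ is
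\begin{equation}
F(\bn)=\max_{X:\ \bn-\sigma X\ge0}\rho_X(\bn-\sigma X)\,\widetilde\Phi(\bn-\sigma X),\label{eq:F}
\end{equation}
with an empty maximum equal to zero. Let $F_T$ be the same expression with $\Phi_T$ in place of $\widetilde\Phi$. By \eqref{eq:clean},
\begin{equation}
\|F-F_T\|\le4N^kK\eta^{1/4}.\label{eq:FFT}
\end{equation}
The minimum in \eqref{eq:rho} ensures that $0\le F_T\le\Psi_Q$ everywhere. It remains to show that $F_T$ is not much smaller than $\Psi_Q$ on most configurations.

For each $\bn$ with $Q$ particles, choose $X$ as in Lemma~\ref{lem:point}(c) and put $\bu=\bn-\sigma X$. Call $\bn$ \emph{regular} if $\bu\in T$ and $\sum_{x\ne y}g_{xy}(\bn)\le\eta^{-1/4}$. Under $\Psi_Q^2$, the first condition fails with probability at most $K^2N^kP(T^c)$, by \eqref{eq:dom}. The second fails with probability at most $NQ\eta^{1/4}$, because the sum has mean at most $NQ$.

Let $\bn$ be regular, and let $\bu'\in T$ agree with $\bu$ on $X^R$. Apply Lemma~\ref{lem:point}(b) to $\bn$ and $\bu'$, with $\sA=\operatorname{supp}X$ and $\sB=X^R\setminus\sA$. They agree on $\sB$. They have equally many particles in $\sC$, since $\bn=\bu$ there and $|\bu|=|\bu'|$. The exchange produces $\bu'+\sigma X$ and $\bu$. The distance between $\sA$ and $\sC$ exceeds $R$, so the sum in \eqref{eq:swap} is at most $\eta^{-1/4}\sqrt\eta$. Therefore
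\[
\frac{\Psi(\bu'+\sigma X)}{\Phi(\bu')}\ge(1-\eta^{1/4})\frac{\Psi(\bn)}{\Phi(\bu)} .
\]
Since also $K\ge\Psi(\bn)/\Phi(\bu)$, we get $F_T(\bn)\ge(1-\eta^{1/4})\Psi(\bn)$. Adding the irregular configurations,
\[
\|\Psi_Q-F_T\|^2\le(1+2K^2N^k)\sqrt\eta+NQ\eta^{1/4}.
\]
Together with \eqref{eq:FFT}, $N\le Q_0$ and $Q\le2Q_0$, this yields
\begin{equation}
\|\Psi_Q-F\|\le8(2Q_0)^{3k+1}\eta^{1/8}.\label{eq:error}
\end{equation}
We now choose $R=\lceil C_2\ell\rceil$, with a constant $C_2\ge1$ large enough that the right side is at most $\sqrt\epsilon/2$. Then $\eta<1$, $\nu=O(\ell^d)$ and $\nu\ge\max(k,\ln N)$.

\subsection{Number of hidden neurons}

Equation \eqref{eq:F} is a maximum over positions, whereas an RBM is a product. Property ($*$) lets us pass from one to the other. Take $M-1=\lfloor C_1\nu\rfloor+k$. Wherever $F>0$, each window holds at most $M-1$ particles. A window has at most $2^{M+\nu}=e^{O(\nu)}$ patterns with this property, and we call the others \emph{overfull}.

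Let $\beta(\bn)$ be the set of sites whose window pattern is not good. Suppose that the term $X$ in \eqref{eq:F} is nonzero, so that all windows of $\bn-\sigma X$ are good. The windows centered outside $X^R$ are the same in $\bn$. By ($*$), the windows of $\bn$ centered in $\operatorname{supp}X$ cannot be good. Hence
\begin{equation}
\operatorname{supp}X\subseteq\beta(\bn)\subseteq X^R.\label{eq:flags}
\end{equation}
It follows that
\begin{align}
F(\bn)&=\Theta(\bn)\prod_{x\notin\beta(\bn)}\phi_x(\bn),\label{eq:factor}\\
\Theta(\bn)&=\max_X\rho_X(\bn-\sigma X)\frac{\prod_{x\in X^R}\phi_x(\bn-\sigma X)}{\prod_{x\in X^R\setminus\beta(\bn)}\phi_x(\bn)},\nonumber
\end{align}
where $X$ must now also obey \eqref{eq:flags}. Define the \emph{type} of $\bn$ as the set $\beta=\beta(\bn)$ together with the occupations on $\beta^{2R}$. The function $\Theta$ depends only on the type.

Call $\bn$ \emph{admissible} if no window is overfull and $\beta(\bn)$ does not contain $k+1$ sites at mutual distances greater than $2R$. By \eqref{eq:flags}, $F$ vanishes on inadmissible configurations. We build three combinations of cylinder indicators.

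First, $\varphi_0=\sum_{x\notin\beta}\ln\phi_x$ uses one cylinder for each good pattern of each window, so $e^{O(\nu)}$ in total.

Second, we treat $\Theta$. For admissible $\bn$, take a maximal subset of $\beta$ with mutual distances greater than $2R$. It has at most $k$ sites, and $\beta$ lies within $2R$ of them. These sites and the occupations within distance $4R$ of them determine the type. A ball of radius $4R$ is covered by $4^d$ windows, so there are $e^{O(k\nu)}$ admissible types.

Assign to each such type the cylinder that prescribes its occupations on $\beta^{2R}$. A configuration $\bn'$ in this cylinder has $\beta(\bn')\supseteq\beta$, with equality only if it has that very type. In particular, whether $\bn'$ lies in the cylinder is determined by the type of $\bn'$. Ordered by $|\beta|$, the matrix of cylinder indicators evaluated on admissible types is therefore triangular with unit diagonal. So for any $\delta>0$, some linear combination $\varphi_1$ of these indicators equals $\ln(\Theta+\delta)$ on all admissible configurations.

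Third, let $\varphi_2$ be the sum of two counts. One is the number of overfull windows. The other is the number of sets of $k+1$ sites, at mutual distances greater than $2R$, whose windows are neither good nor overfull. Then $\varphi_2=0$ on admissible configurations and $\varphi_2\ge1$ on the rest. The indicator that a window is overfull is one minus the sum of the indicators of its other patterns. Thus $\varphi_2$ uses $e^{O((k+1)\nu)}$ cylinders.

By \eqref{eq:factor}, $\exp(\varphi_0+\varphi_1-\lambda\varphi_2)$ tends to $F$ as $\lambda\to\infty$ and then $\delta\to0$. The configuration space is finite. Lemma~\ref{lem:rbm} thus gives an RBM with $\ln N_H=O((k+1)\ell^d)$, a multiple of which lies within $\sqrt\epsilon/2$ of $F$. By \eqref{eq:error}, it lies within $\sqrt\epsilon$ of $\Psi_Q$. One minus the overlap is the squared distance from $\Psi_Q$ to the line spanned by $\psi_{\bm\theta}$, so it is at most $\epsilon$. This proves Theorem~\ref{thm:main}.

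\subsection{Phase boundaries and order parameters}

Projecting the RBM onto the manifold $Q$, as a number-conserving sampler does, cannot lower its overlap. On that manifold, the spectrum of $\hat H$ has width at most $4dtQ+UQ^2/2$. Let $E_{\rm RBM}(Q)$ be the infimum of the energy at $\mu=0$ over projected RBMs of the size in Theorem~\ref{thm:main}. Then
\begin{equation}
0\le E_{\rm RBM}(Q)-E(Q)\le\epsilon\,(4dtQ+UQ^2/2).
\end{equation}
Apply this to $Q_0$ and $Q_0\pm1$. For $0<\delta<1$, the differences of the three variational energies give both lobe edges $\mu_\pm$ to within $\delta U$, using
\begin{equation}
\ln N_H=O\big([\xi\ln(N/\delta)]^d\big).
\end{equation}

The projected RBM of Theorem~\ref{thm:main} is within trace distance $\sqrt\epsilon$ of $\Psi_Q$. Its errors in the two order parameters of Ref.~\onlinecite{vargas}, $\mathrm{Var}(\hat n_1)$ and the one-site linear entropy, are therefore at most $3Q^2\sqrt\epsilon$ and $4\sqrt\epsilon$. A network of the same order of size brings both below $\delta$ on each side of each edge.

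\section{Conclusions}\label{sec:conclusions}

We have shown that the one-hot RBM represents the BH ground state throughout the Mott lobes, and in any fixed number of excitation manifolds beyond their edges. The size is polynomial on a chain and quasi-polynomial in higher dimensions. At fixed gap it stays quasi-polynomial when $k$ grows as a power of $\ln N$, and at fixed $\epsilon$ it is subexponential whenever $k^{d+1}\ln^dN=o(N)$.

The MI-SF boundary therefore creates no asymptotic obstacle to representation. Two other difficulties do arise there. At $\mu=\mu_+$, all superpositions of $\Phi$ and $\Psi_{Q_0+1}$ have the same energy and zero energy variance, so neither quantity fixes their weights. In addition, an update that changes a single occupation always changes $Q$. If a state has weight $1-\epsilon$ in one manifold, every accepted move starts or ends outside that manifold, so the stationary acceptance rate is at most $2\epsilon$. Both facts are consistent with the observations of Ref.~\onlinecite{vargas}, although we have not shown that they caused them. Neither arises when each manifold is optimized separately with number-conserving moves.

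The theorem has limits. It asserts that suitable parameters exist, without bounding their magnitude or showing that VMC finds them. Its constants say nothing about networks with 8 to 20 hidden neurons. The bound grows toward the tip of a lobe, where $\Delta$ closes, and it gives no useful estimate beyond the tip or at a finite density of added particles. Whether RBMs remain efficient in those parts of the superfluid, and whether polynomial size suffices for $d\ge2$, is left open.

\end{document}
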